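\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Abelian $k$-powers in fixed points:\\ a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Currie and Rampersad that Abelian
$k$-power freeness is decidable for the fixed point of a morphism with an
expanding frequency matrix. By the pigeonhole principle, it is enough to
inspect one explicit prefix.
\end{abstract}

\section{Introduction}
Words avoiding Abelian powers are usually built by iterating a morphism,
which raises an algorithmic question:
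\begin{quote}
\it Can one tell, from a morphism $\mu$ and an integer $k\ge 2$, whether the
infinite word obtained by iterating $\mu$ contains an Abelian $k$-power?
\end{quote}
Criteria which guarantee avoidance were found by Dekking \cite{dekking} and
Carpi \cite{carpi}. Currie and Rampersad \cite{cr} answered the question
positively when the frequency matrix $M$ of $\mu$ satisfies $\|M^{-1}\|<1$.
Rao and Rosenfeld \cite{rr} extended their ``template method'' to primitive
morphisms with no eigenvalue of absolute value $1$. Currie, Mol, Rampersad
and Shallit \cite{cmrs} gave a compact version for additive powers, and
Eyido\u{g}an, G\"oral and Tan{\i}sal{\i} \cite{egt} recently made the method
faster by means of a sieve.

The template method computes the ancestors of a template and shows that
instances of templates can be pulled back through $\mu$. The pulling back is
established only for long instances. One must therefore estimate the lengths
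of the blocks, derive a threshold, list all factors of the infinite word up
to that length, and match them against the ancestors.

The proof below dispenses with these steps. In place of a factor cut into $k$
blocks, we follow $k+1$ \emph{arbitrary} prefixes, which may coincide or be
out of order. Such a tuple can always be pulled back, all the way to the
first letter, so there are no short cases. The order need not be tracked,
because at the end the lengths form an arithmetic progression, which is
monotone. One bit records whether that progression is constant. The resulting
algorithm is to inspect a single prefix of the fixed point. The proof
consists of Section~\ref{sec:types} and Section~\ref{sec:main}, and uses no
result from the papers cited.

Several ingredients are borrowed. The closest earlier argument is that of
Cassaigne, Currie, Schaeffer and Shallit \cite{ccss}. To show that one
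particular word avoids additive cubes, they follow the ordered endpoints of
consecutive blocks back through the morphism, bound the resulting vectors in
eigencoordinates, and search a finite graph. Our types are a variant of their
vertices and of the templates of \cite{cr}, and our norm inequality is a
one-step form of the estimate in \cite{cr}. The decomposition of prefixes is
that of Dumont and Thomas \cite{dt}, and second differences of Parikh vectors
of prefixes occur in \cite{carpi}. The last step is the usual pumping argument
for finite automata.

\section{Preliminaries}
Let $\Sigma=\{1,\ldots,m\}$ and $k\ge2$. The {\bf Parikh vector} of
$u\in\Sigma^*$ is the row vector $\psi(u)=[|u|_1,\ldots,|u|_m]$, where $|u|_a$
counts the occurrences of $a$ in $u$. A word $X_1\cdots X_k$ is an
{\bf Abelian $k$-power} if the $X_i$ are non-empty and
$\psi(X_1)=\cdots=\psi(X_k)$. A word with no such factor is
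{\bf Abelian $k$-power free}.

Throughout, $\mu:\Sigma^*\to\Sigma^*$ is a morphism such that $\mu(1)$ begins
with $1$ and $|\mu^n(1)|\to\infty$. The words $\mu^n(1)$, $n\ge0$, are then
longer and longer prefixes of an infinite fixed point $\mu^\omega(1)$. Put
$N=\max_{a\in\Sigma}|\mu(a)|$. The {\bf frequency matrix} $M$ has rows
$\psi(\mu(1)),\ldots,\psi(\mu(m))$, so that
$$\psi(\mu(u))=\psi(u)M.$$
We write $\|v\|$ for the Euclidean length of a vector, and
$\|A\|=\max_{\|v\|=1}\|vA\|$ for the induced norm of a matrix. Note that
$\|\psi(u)\|\le|u|$.

\section{Markings and types}\label{sec:types}
A {\bf marking} of a word $W$ is a tuple $(u_0a_0,\ldots,u_ka_k)$ of non-empty
prefixes of $W$, where the $a_i$ are letters. The prefixes may come in any
order and may be repeated. The {\bf type} of the marking is
$$[a_0,\ldots,a_k;\ d_1,\ldots,d_{k-1};\ e],$$
where
$$d_i=\psi(u_{i-1})-2\psi(u_i)+\psi(u_{i+1}),\qquad
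e=\begin{cases}0&\text{if }u_0=u_1,\\ 1&\text{otherwise.}\end{cases}$$
A marking is a {\bf witness} if every $d_i$ is zero and $e=1$. This property
depends only on the type.

\begin{lemma}\label{witness}
If $\mu^\omega(1)$ contains an Abelian $k$-power, then some $\mu^n(1)$ has a
witness. Conversely, any word with a witness contains an Abelian $k$-power.
\end{lemma}
\pf Let $UX_1\cdots X_k$ be a prefix of $\mu^\omega(1)$, where the $X_i$ are
non-empty and have equal Parikh vectors. It is a proper prefix of some
$\mu^n(1)$. The words $u_i=UX_1\cdots X_i$, $0\le i\le k$, each extended by
the next letter, form a witness.

Conversely, in a witness the vector $\psi(u_i)-\psi(u_{i-1})$ does not depend
on $i$. Thus $|u_0|,\ldots,|u_k|$ is an arithmetic progression. It is not
constant, since $u_0$ and $u_1$ are different prefixes of one word. Reversing
the tuple if necessary, we may assume that it increases. Then
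$u_i=u_{i-1}X_i$ for non-empty words $X_i$ with equal Parikh vectors, and
$u_k=u_0X_1\cdots X_k$.\done

Given a marking $(u_0a_0,\ldots,u_ka_k)$ of $W$, choose for each $i$ a prefix
$p_ib_i$ of $\mu(a_i)$, where $b_i$ is a letter. Then
$$\bigl(\mu(u_0)p_0b_0,\ \ldots,\ \mu(u_k)p_kb_k\bigr)$$
is a marking of $\mu(W)$. Call it a {\bf child} of the given marking.

\begin{lemma}\label{child} (Child Lemma)
\begin{enumerate}
\item[(a)] Every marking of $\mu(W)$ is a child of a marking of $W$.
\item[(b)] The type of a marking determines the set of types of its children.
\item[(c)] If a marking has vectors $d_i$ and a child of it has vectors
$d_i'$, then $\|d_i'-d_iM\|\le4N$.
\end{enumerate}
\end{lemma}
\pf Each position of $\mu(W)$ lies in the image of exactly one position of
$W$. In other words, each non-empty prefix of $\mu(W)$ equals $\mu(u)pb$ for
exactly one choice of a prefix $ua$ of $W$ and a prefix $pb$ of $\mu(a)$, with
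$a,b\in\Sigma$. Applying this to each of the $k+1$ prefixes gives (a).

The child given by the choices $p_ib_i$ has letters $b_i$ and vectors
\begin{equation}\label{step}
d_i'=d_iM+\psi(p_{i-1})-2\psi(p_i)+\psi(p_{i+1}).
\end{equation}
By the uniqueness just noted, its last entry is $0$ exactly when $e=0$ and
$p_0=p_1$. Since the available choices depend only on the $a_i$, this proves
(b). Part (c) follows from (\ref{step}), because $\|\psi(p_j)\|\le N$ for all
$j$.\done

\section{Decidability}
\subsection{Main Theorem}\label{sec:main}
The last assertion of the following statement is the main theorem of
\cite{cr}.

\begin{theorem}\label{main}
Let $\mu$ be a morphism on $\{1,\ldots,m\}$ such that $\mu(1)$ begins with $1$
and $|\mu(a)|>1$ for every letter $a$. Assume that its frequency matrix $M$ is
non-singular, with $\|M^{-1}\|<1$. Choose a positive integer $R$ such that
\begin{equation}\label{radius}
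\|M^{-1}\|\,(R+4N)<R,
\end{equation}
and put $B=2m^{k+1}(2R+1)^{m(k-1)}$. Then $\mu^\omega(1)$ is Abelian $k$-power
free if and only if its prefix $\mu^B(1)$ is. In particular, Abelian $k$-power
freeness of $\mu^\omega(1)$ is decidable.
\end{theorem}
\pf Suppose that $\mu^\omega(1)$ contains an Abelian $k$-power. By
Lemma~\ref{witness} there is a least $n$ such that $\mu^n(1)$ has a witness
$c_n$. By Lemma~\ref{child}(a) there is a chain $c_0,c_1,\ldots,c_n$, where
$c_j$ is a marking of $\mu^j(1)$ and each term is a child of the one before.

\emph{The types in the chain are distinct.} Suppose that $c_s$ and $c_t$ have
the same type, with $s<t$. Applying Lemma~\ref{child}(b) $n-t$ times, we obtain
from $c_s$ a marking of $\mu^{s+n-t}(1)$ with the same type as $c_n$. It is a
witness, contrary to the minimality of $n$.

\emph{Their vectors have length at most $R$.} The vectors of $c_n$ are zero.
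If the vector $d_i'$ of $c_{j+1}$ has length at most $R$, then by
Lemma~\ref{child}(c) the vector $d_i$ of $c_j$ satisfies
$$\|d_i\|\le\|M^{-1}\|\,\|d_iM\|\le\|M^{-1}\|\,(R+4N)<R.$$

Each of these $n+1$ distinct types thus consists of $k+1$ letters, $m(k-1)$
integers in $[-R,R]$, and one bit. Hence $n+1\le B$. So $\mu^n(1)$, which
contains an Abelian $k$-power by Lemma~\ref{witness}, is a prefix of
$\mu^B(1)$. This proves the equivalence, the other direction being trivial.

Finally, $R$ can be found by trying $1,2,3,\ldots$ in turn. Indeed,
(\ref{radius}) holds for all large $R$. It says that the integer matrix
$R^2MM^T-(R+4N)^2I$ is positive definite, which can be tested by computing
the leading principal minors.\done

\begin{remark}\label{search}
The word $\mu^B(1)$ need not be written down. Start from the type
$[1,\ldots,1;0,\ldots,0;0]$ of the only marking of the word $1$, generate types
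of children as in Lemma~\ref{child}, and discard those with some $\|d_i\|>R$.
At most $B$ types are kept, and the type of a witness is among them exactly
when $\mu^\omega(1)$ contains an Abelian $k$-power.
\end{remark}

\subsection{Weaker hypotheses}
The hypotheses on $M$ served only to bound the vectors in the chain, and the
condition $|\mu(a)|>1$ only to make the fixed point infinite. Changing the
bound yields the decidability result of Rao and Rosenfeld \cite{rr} as well,
without their assumption of primitivity. (They remark that it can be removed
at the cost of many technicalities.) Bounds of this kind are familiar from
automata for numeration systems \cite{frougny}.

\begin{theorem}\label{hyperbolic}
Suppose that $\mu(1)$ begins with $1$, that $|\mu^n(1)|\to\infty$, and that $M$
has no eigenvalue of absolute value $1$. Then Abelian $k$-power freeness of
$\mu^\omega(1)$ is decidable.
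\end{theorem}
\pf The matrices $K_q=(I+M^{2q})^{-1}M^q$ exist for all $q\ge1$, and they tend
to $0$. To see this, split ${\mathbb C}^m$ into two $M$-invariant subspaces,
belonging to the eigenvalues inside and outside the unit circle. On the first,
$M^q\to0$. On the second, $M^{-q}\to0$ and $K_q=(I+M^{-2q})^{-1}M^{-q}$.

The norm of an $m\times m$ matrix is at most $m$ times the largest absolute
value of an entry. By computing the rational entries of $K_1,K_2,\ldots$ we
can therefore find a $q$ with $\|K_q\|\le1/4$. Replace $\mu$ by $\mu^q$, which
has the same fixed point, and redefine $M$ and $N$ accordingly. Now
$K=(I+M^2)^{-1}M$ satisfies $\|K\|\le1/4$, and $\|M\|\le mN$.

Take the chain $c_0,\ldots,c_n$ as before. Fix $i$, let $v_j$ be the vector
$d_i$ of $c_j$, and let $V=\max_j\|v_j\|$. Since $v_0=v_n=0$, either $V=0$ or
$V=\|v_j\|$ for some $0<j<n$. In the latter case write $v_j=v_{j-1}M+y$ and
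$v_{j+1}=v_jM+z$, where $\|y\|,\|z\|\le4N$ by Lemma~\ref{child}(c). Then
$v_{j-1}+v_{j+1}=v_{j-1}(I+M^2)+yM+z$, so
$$v_j=(v_{j-1}+v_{j+1}-yM-z)K+y.$$
This gives $V\le(2V+4mN^2+4N)/4+4N$, that is, $V\le2N(mN+5)$. With
$R=2N(mN+5)$, the count of types in the proof of Theorem~\ref{main} shows once
more that it suffices to inspect $\mu^B(1)$.\done

\section{Example}
Dekking's ternary morphism \cite{dekking}, which is also the example in
\cite{cr}, has $N=4$ and
$$\begin{array}{l}\mu(1)=1123,\\ \mu(2)=133,\\ \mu(3)=223,\end{array}
\qquad
M=\left[\begin{array}{ccc}2&1&1\\1&0&2\\0&2&1\end{array}\right].$$

To see why short powers need no special treatment, take $k=2$ and the square
$33$ in $\mu^2(1)=1123\,1123\,133\,223$. It lies inside the image of one letter.
Its witness is a child of the marking $(112,112,1123)$ of $\mu(1)$, in which
two prefixes coincide, and whose type is $[2,2,3;\,[0,1,0];\,0]$. The choices
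are $p_0=1$, $p_1=13$ and $p_2$ empty, so (\ref{step}) reads
$$d_1'=[1,0,2]+[1,0,0]-2\,[1,0,1]=0.$$
The bit changes to $1$ because $p_0\ne p_1$.

The leading principal minors of $49MM^T-64I$ are $230$, $3214$ and $108737$.
Hence $\|M^{-1}\|<7/8$, and $R=112$ satisfies (\ref{radius}). For $k=3$ this
gives $B=162\cdot225^6$. The gain is thus in the proof and not in the running
time: to verify a particular morphism, the algorithms of \cite{cr,rr,egt}
remain the practical choice.

\section{Future work}
Our bound $B$ counts every type in a large box, and it would be interesting to
know how late the first Abelian $k$-power can really appear. Rao and Rosenfeld
\cite{rr} ask whether the problem is decidable for all morphisms. The types in
a shortest chain are distinct whatever $M$ may be, so a positive answer would
follow from any computable bound on the vectors in such a chain when $M$ has
eigenvalues of absolute value $1$.

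\end{document}
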